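\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\E{\mathcal E}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\sV{\mathsf V}
\newcommand\sF{\mathsf F}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{The algebra and the minimal order of the difference operators for bispectral dual Hahn polynomials with continuous parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dur\'an constructed orthogonal polynomials of dual Hahn type which depend on $b$ continuous parameters and are eigenfunctions of a difference operator of order $2(ab+1)$. We determine all their difference operators, for every value of the parameters. We do this for the larger class of measures obtained by rescaling arbitrary masses of a dual Hahn measure with nonnegative integer parameters. The order $2(ab+1)$ is minimal if and only if an explicit determinant has no two zeros differing by one. This is the generic situation, but for each $b\ge2$ there are positive measures for which the order drops by at least $2\lfloor b^2/4\rfloor$. The drop never exceeds a bound which depends only on $b$.
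\end{abstract}

\section{Introduction and results}
The classical orthogonal polynomials are bispectral in the sense of Duistermaat and Gr\"unbaum \cite{DG}: they satisfy a recurrence relation in the degree and a second order equation in the variable. H.L. Krall \cite{Kr} found orthogonal polynomials which satisfy differential equations of higher order; a solution of his classification problem has recently been given by Castillo and Shapiro \cite{CS}. The first examples for difference equations are due to Dur\'an \cite{D1}, and many more were built in \cite{DdI,D2}. On a quadratic lattice $\lambda(x)$, the relevant operators are
\begin{equation}\label{op}
(Tp)(\lambda(x))=\sum_{j=-r}^{r}h_j(x)\,p(\lambda(x+j)),
\end{equation}
with rational coefficients $h_j$. The \emph{order} of $T$ is $2r$, with $r$ as small as possible.

In \cite{Du}, Dur\'an found discrete Krall measures with arbitrarily many continuous parameters. Take integers $1\le b\le a\le N$ and real numbers $M_0,\dots,M_{b-1}\ne0,1$, and put $M_i=1$ for $i\ge b$. After simplifying the Pochhammer symbols, his measure is
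\begin{equation}\label{duran}
\nu_{a,b,N}^{\M}=\sum_{x=-b}^{N}\frac{(2x+a+b+1)\,(N+b)!^2\,M_{x+b}}{(N-x)!\,(N+a+b+x+1)!}\;\delta_{x(x+a+b+1)}.
\end{equation}
The main theorem of \cite{Du} says that this measure has orthogonal polynomials exactly when certain determinants $\Phi_0,\dots,\Phi_{N+b+1}$ do not vanish. It also says that they are the first members of an explicit infinite sequence of eigenfunctions of an operator (\ref{op}) with $r=ab+1$. (The dual exceptional polynomials are studied in \cite{D6}.) The theorem does not say whether this order is the least possible, nor which other operators exist.

For related families, operators are known whose eigenvalue $f(n)$ has its first difference divisible by a Casorati determinant; see \cite{DdI,D2} and Iliev \cite{Il}. For the Krall--Charlier polynomials, Dur\'an \cite{D3} proved that there are no other operators outside degenerate cases, and he conjectured that there are none when the measure is positive. For recurrence relations of exceptional polynomials see \cite{GKKM,D4}. Here we describe the whole algebra for (\ref{duran}) with no nondegeneracy assumption. It turns out that the dual Hahn analogue of that conjecture is false.

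We work with a larger class of measures. Let $\alpha,\beta\ge0$ and $L\ge1$ be integers, and set
$$
\gamma=\alpha+\beta+1,\qquad \lambda(x)=x(x+\gamma),\qquad \omega(n)=\binom{n+\alpha}{\alpha}\binom{L+\beta-n}{\beta}.
$$
Let $\rho=\sum_{y=0}^L\rho_y\delta_{\lambda(y)}$ be the dual Hahn measure and $Q_y(n)$ the Hahn polynomials (see Section \ref{spre}). Choose any nonempty set $Y\subset\{0,\dots,L\}$, with $k$ elements, and real numbers $M_y\neq0,1$ for $y\in Y$. Put $M_y=1$ for $y\notin Y$, and
\begin{equation}\label{nu}
\nu=\sum_{y=0}^LM_y\rho_y\,\delta_{\lambda(y)}.
\end{equation}
Up to a translation and a constant factor, (\ref{duran}) is the case
\begin{equation}\label{basic}
\alpha=0,\qquad \beta=a-b,\qquad L=N+b,\qquad Y=\{0,\dots,b-1\}.
\end{equation}
Parameters equal to $1$ are now allowed, since they are simply left out of $Y$, and the condition $a\le N$ is not needed.

Write $\Delta f(n)=f(n+1)-f(n)$ and $\nabla f(n)=f(n)-f(n-1)$. Let $\phi$ be the column vector $(Q_y)_{y\in Y}$, and let $G$ be the symmetric $k\times k$ polynomial matrix defined by
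\begin{equation}\label{G}
\Delta G=\omega\,\phi\,\phi^T,\qquad G(0)=D=\diag(D_y),\qquad D_y=\frac1{(M_y-1)\rho_y}.
\end{equation}
The polynomial $\tau=\det G$ has degree
$$
d=\sum_{y\in Y}(2y+\gamma).
$$
Formula (\ref{qn}) below defines a monic polynomial $q_n$ of degree $n$ for each $n\ge0$ with $\tau(n)\ne0$. The measure $\nu$ has orthogonal polynomials if and only if $\tau(n)\neq0$ for $0\le n\le L+1$, and then they are $q_0,\dots,q_L$. In the case (\ref{basic}) we have $d=ab$, $\tau(n)$ is a constant multiple of $\Phi_n$, and $(q_n)_n$ is Dur\'an's sequence up to normalization.

Let $\D$ be the algebra of all operators (\ref{op}) which have $q_n$ as an eigenfunction for all large $n$.

\begin{theorem}\label{th1}
Let $\A$ be the set of polynomials $f$ for which there is a symmetric rational matrix $X(n)$ such that
\begin{equation}\label{X}
\nabla X=(\nabla f)\,G^{-1}\quad\text{and}\quad X\phi\ \text{ is a polynomial vector.}
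\end{equation}
For each $f\in\A$ there is a unique operator $T_f$ of the form (\ref{op}) with $T_fq_n=f(n)q_n$ whenever $n\ge0$ and $\tau(n)\ne0$. Its order is $2\deg f$, and $\D=\{T_f:f\in\A\}$.
\end{theorem}

Let $2r_*$ be the least order of a nonscalar operator in $\D$. A \emph{string} of length $\ell$ is a maximal set of zeros of $\tau$ of the form $\{\xi+1,\dots,\xi+\ell\}$. Put
$$
\mu=\deg\gcd\big(\tau(n),\tau(n+1)\big).
$$

\begin{theorem}\label{th2}
For all values of the parameters,
\begin{equation}\label{bounds}
d+1-2\mu\le r_*\le d+1-\sum_{\rm strings}\lfloor \ell^2/4\rfloor .
\end{equation}
Moreover:
\begin{enumerate}
\item The conditions $r_*=d+1$, $\mu=0$ and $\A=\{f:\tau\mid\nabla f\}$ are equivalent.
\item For fixed $\alpha,\beta,L,Y$, they hold outside the zero set of a nonzero polynomial in the $M_y$.
\item If $k\ge2$, there is a one parameter family of positive measures $\nu$, tending to $\rho$, for which $r_*\le d+1-\lfloor k^2/4\rfloor$.
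\item Suppose that in every string the zero $\xi+i$ has multiplicity $\min(i,\ell+1-i)$, as happens when $\tau$ has simple zeros. Then $\A$ consists of the polynomials such that $f(\xi+i)=f(\xi+\ell-i)$, $0\le i\le\ell$, for every string.
\end{enumerate}
\end{theorem}

So the order in \cite{Du} is minimal exactly when $\Phi_n$ and $\Phi_{n+1}$ are coprime as polynomials in $n$, and for every $b\ge2$ this fails for some positive measures. The next theorem limits the size of the failure.

\begin{theorem}\label{th3}
In the case (\ref{basic}), for all $1\le b\le a$, $N\ge0$ and $M_0,\dots,M_{b-1}\ne0,1$,
$$
\max\Big\{a+b,\ ab+1-\tfrac83(b^3-b)\Big\}\le r_*\le ab+1 .
$$
\end{theorem}

Only $q_0,\dots,q_L$ have nonzero norm, so one may ask for operators which diagonalize just these polynomials. If $2r\ge L$, such operators exist by interpolation, with arbitrary eigenvalues. A little below this range there are no new ones. Write $y^*=\max Y$.

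\begin{theorem}\label{th4}
Assume that $\nu$ has orthogonal polynomials, and that $q_0,\dots,q_L$ are eigenfunctions of an operator $T$ of the form (\ref{op}). If
\begin{equation}\label{large}
L\ge 3y^*+\max\{2r+4,\ r+\gamma+1\},
\end{equation}
then $T\in\D$. In particular, if $N>2ab+2b$, then $2r_*$ is also the minimal order for the finite family of orthogonal polynomials of (\ref{duran}).
\end{theorem}

For $N\le2ab-b$, interpolation gives nonscalar operators of order at most $2ab$. Hence this threshold on $N$ is sharp up to $3b$. We do not determine the exact threshold. Nor do we determine the largest value of $ab+1-r_*$, which lies between $\lfloor b^2/4\rfloor$ and $\frac83(b^3-b)$. For any given parameters, however, Lemma \ref{local} reduces the computation of $\A$ and $r_*$ to a finite linear system.

Section \ref{smass} constructs the polynomials. Sections \ref{salg} to \ref{sfin} prove the four theorems in order.

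Several of our tools are borrowed. The formula for $q_n$ is Uvarov's \cite{Uv}. The matrix $G$ is a discrete version of the one used by Garc\'ia-Ferrero, G\'omez-Ullate and Milson for exceptional Legendre polynomials \cite{GGM}, and masses were removed from Meixner and Hahn measures in \cite{D5}. Ad-conditions go back to \cite{DG} and, on nonuniform lattices, to \cite{GH}. The divisibility condition goes back to Reach \cite{Re}. Testing an eigenvalue by the polynomiality of its conjugate under a dressing operator follows an idea of Wilson \cite{Wi}.

\section{Preliminaries}\label{spre}
We write $\PP_m$ for the polynomials of degree at most $m$ in the variable $z=\lambda(x)$, and $\PP_\infty$ for all polynomials. The degree of a rational function is the degree of its numerator minus that of its denominator. Define
$$
E_r(u,v)=\sum_{i,j}e_{ij}u^iv^j=(u-v)\prod_{j=1}^r\big((u-v)^2-2j^2(u+v)+j^2(j^2-\gamma^2)\big).
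$$
This polynomial is antisymmetric, its part of top degree is $(u-v)^{2r+1}$, and
\begin{equation}\label{E}
E_r(u,\lambda(x))=\prod_{|j|\le r}(u-\lambda(x+j)).
\end{equation}

\begin{lemma}\label{test}
Every operator (\ref{op}) satisfies
\begin{equation}\label{ad}
\sum e_{ij}\,z^j\,T(z^ip)=0 .
\end{equation}
Conversely, let $2r\le m\le\infty$. A linear map $T:\PP_m\to\PP_\infty$ which satisfies (\ref{ad}) for $p\in\PP_{m-2r-1}$ is given by a unique operator (\ref{op}).
\end{lemma}

\begin{proof}
Condition (\ref{ad}) says that, for each $x$, the functional $p\mapsto(Tp)(\lambda(x))$ vanishes on the multiples of (\ref{E}). The first claim is then clear. The second follows from Lagrange interpolation at the points $\lambda(x+j)$, $|j|\le r$.
\end{proof}

A nonzero operator (\ref{op}) has at most $2r$ linearly independent rational solutions, as one sees by restricting to a generic set $x_0+\ZZ$.

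\subsection{Dual Hahn and Hahn polynomials}
The following facts are in \cite[Sections 9.5 and 9.6]{KLS}. For $0\le n,y\le L$, the Hahn and dual Hahn polynomials and the masses of $\rho$ are
$$
Q_y(n)=R_n(\lambda(y))={}_3F_2\Big(\genfrac{}{}{0pt}{}{-n,\,-y,\,y+\gamma}{\alpha+1,\,-L};1\Big),\qquad
\rho_y=\frac{(2y+\gamma)(\alpha+1)_y(-L)_yL!}{(-1)^y(y+\gamma)_{L+1}(\beta+1)_y\,y!}.
$$
Here $Q_y$ has degree $y$, $R_n$ has degree $n$, $\rho_y>0$, and
\begin{equation}\label{orth}
\langle R_n,R_m\rangle_\rho=\frac{\delta_{nm}}{\omega(n)},\qquad \sum_{n=0}^L\omega(n)Q_y(n)Q_{y'}(n)=\frac{\delta_{yy'}}{\rho_y}.
\end{equation}
Set $A(n)=(n+\alpha+1)(n-L)$, $C(n)=n(n-\beta-L-1)$ and $B=-A-C$. Then
\begin{equation}\label{hahn}
\begin{gathered}
\lambda(y)Q_y(n)=A(n)Q_y(n+1)+B(n)Q_y(n)+C(n)Q_y(n-1),\\
\omega(n)A(n)=\omega(n+1)C(n+1).
\end{gathered}
\end{equation}
Let $S$ be the shift $n\mapsto n+1$ and
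$$
H=S+B(n)+A(n-1)C(n)S^{-1}.
$$
The monic polynomials $p_n$ are defined for all $n\ge0$ by $p_0=1$ and $zp_n=(Hp)_n$. For $n\le L$ we have $p_n=A(0)\cdots A(n-1)R_n$, and for $n>L$ they vanish on the support of $\rho$.

The operator $\mathcal H$ given by $\mathcal Hp_n=np_n$ has the form (\ref{op}) with $r=1$ and is symmetric for $\rho$. For $0\le y\le L$, the value $(\mathcal Hp)(\lambda(y))$ is a combination of the values $p(\lambda(y'))$ with $|y'-y|\le1$ and $0\le y'\le L$.

\section{Rescaling the masses}\label{smass}
Let $c$ and $c_y$ be the leading coefficients of $\omega$ and $Q_y$. By (\ref{G}),
\begin{equation}\label{cauchy}
G_{yy'}(n)=\frac{c\,c_yc_{y'}}{y+y'+\gamma}\,n^{y+y'+\gamma}+\text{lower terms}.
\end{equation}
All minors of a Cauchy matrix are nonzero. Hence $\deg\tau=d$, the leading coefficient of $\tau$ does not depend on $D$, and
\begin{equation}\label{degG}
\deg\,(G^{-1})_{yy'}=-y-y'-\gamma .
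\end{equation}
By (\ref{orth}), $G(L+1)=\diag(M_yD_y)$. The zeros of $\omega$ are $-\alpha,\dots,-1$ and $L+1,\dots,L+\beta$, so
\begin{equation}\label{ends}
\tau(-\alpha)=\dots=\tau(0)\ne0,\qquad \tau(L+1)=\dots=\tau(L+\beta+1)\neq0 .
\end{equation}
Define a lower triangular matrix by $\sV(n,n)=1$ and
$$
\sV(n,m)=-\omega(m)\,\phi(n)^TG(n)^{-1}\phi(m),\qquad m<n.
$$
For $n\ge0$ with $\tau(n)\ne0$, put
\begin{equation}\label{qn}
q_n=\sum_{m=0}^nA(m)\cdots A(n-1)\,\sV(n,m)\,p_m .
\end{equation}

\begin{lemma}\label{ops}
The measure $\nu$ has orthogonal polynomials of degrees $0,\dots,L$ if and only if $\tau(n)\ne0$ for $0\le n\le L+1$. In that case they are the $q_n$, and
\begin{equation}\label{norm}
\langle q_n,q_n\rangle_\nu=\frac{\tau(n+1)}{\tau(n)}\,\langle p_n,p_n\rangle_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $n\le L$ and $\tau(n)\ne0$. Then $q_n$ is a nonzero multiple of $\tilde R_n=\sum_m\sV(n,m)R_m$. The vector of values of $\tilde R_n$ at the points $\lambda(y)$, $y\in Y$, is
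$$
\phi(n)-(G(n)-D)G(n)^{-1}\phi(n)=DG(n)^{-1}\phi(n).
$$
So $\langle\tilde R_n,R_m\rangle_\nu=\sV(n,m)/\omega(m)+\phi(m)^TG(n)^{-1}\phi(n)$ for $m\le n$. This is $0$ for $m<n$, and it is $\tau(n+1)/(\omega(n)\tau(n))$ for $m=n$. The lemma follows by induction on $n$, since $\tau(0)\ne0$.
\end{proof}

In the case (\ref{basic}), put $y=x+b$. The mass at $x$ in (\ref{duran}) is $M_y\rho_y/(a-b)!$, and $x(x+a+b+1)=\lambda(y)-b(a+1)$. Fix $n$, and take $N$ large and the $M_i$ positive. Then $q_n$ is proportional to Dur\'an's translated polynomial, and comparing (\ref{norm}) with the norm in \cite[Theorem 1.1]{Du} gives $\Phi_n/\Phi_0=\tau(n)/\tau(0)$. Everything is rational in $N$ and the $M_i$, so both facts persist wherever the expressions are defined. The measures with $a<b$ in the last section of \cite{Du} are constant multiples of (\ref{duran}) with $a$ and $b$ interchanged, so they are covered as well.

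We now work in the ring of series $\sum_{j\le j_0}u_j(n)S^j$ with rational coefficients. Put
$$
w_j(n)=A(n-1)\cdots A(n-j)\,\omega(n-j),\qquad \kappa_j(n)=w_j(n)\,\phi(n)^TG(n)^{-1}\phi(n-j),
$$
and $V=1-\sum_{j\ge1}\kappa_jS^{-j}$, so that $q_n=(Vp)_n$. The zeros of $\omega$ and the zero $-\alpha-1$ of $A$ give
\begin{equation}\label{w}
w_j(n)=0\quad\text{for integers }0\le n<j.
\end{equation}

\begin{lemma}\label{dress}
\begin{enumerate}
\item The series $J=VHV^{-1}$ equals $S+\tilde B(n)+A(n-1)\tilde C(n)S^{-1}$, where
$$
\tilde B=B+\Delta\kappa_1,\qquad \tilde C(n)=C(n)\frac{\tau(n-1)\tau(n+1)}{\tau(n)^2}.
$$
Also $zq_n=(Jq)_n$ for large $n$, and $\kappa_1(n)=dn+O(1)$ as $n\to\infty$.
\item Let $f$ be a polynomial and $g=\nabla f$. The matrix $\sF=\sV^{-1}f\sV$ has entries $\sF(n,n)=f(n)$ and
\begin{equation}\label{Fnm}
\sF(n,m)=-\omega(m)\,\phi(n)^T\Big(\sum_{s=m+1}^ng(s)G(s)^{-1}\Big)\phi(m),\qquad m<n.
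\end{equation}
Consequently $F=V^{-1}fV=f+\sum_{j\ge1}F_jS^{-j}$, with
\begin{equation}\label{Fj}
F_j(n)=-w_j(n)\,\phi(n)^T\Big(\sum_{i=0}^{j-1}g(n-i)G(n-i)^{-1}\Big)\phi(n-j).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $J$ denote the stated three term operator. If all $D_y>0$, the measure $\nu$ is positive, and (\ref{qn}) and (\ref{norm}) show that its three term recurrence is $zq_n=(Jq)_n$, $1\le n<L$. Expanding in the basis $(p_m)$, we find that the coefficient of $S^{-j}$ in $JV-VH$ vanishes at the integers $j<n<L$. This coefficient is rational in $n$, $L$ and $D$, so it vanishes identically. Thus $JV=VH$ for all parameters, and with (\ref{w}) this gives the recurrence for large $n$.

Next,
$$
\omega(n-1)\phi(n-1)^TG(n)^{-1}\phi(n-1)=1-\frac{\tau(n-1)}{\tau(n)}=\frac dn+O(n^{-2}).
$$
By (\ref{degG}), replacing the first $\phi(n-1)$ by $\phi(n)$ changes this by $O(n^{-2})$. Multiplying by $A(n-1)$ gives the estimate for $\kappa_1$.

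2. Let $\mathsf U(n,n)=1$ and $\mathsf U(n,i)=\omega(i)\phi(n)^TG(i+1)^{-1}\phi(i)$ for $i<n$. Since
$$
G(i)^{-1}-G(i+1)^{-1}=\omega(i)G(i+1)^{-1}\phi(i)\phi(i)^TG(i)^{-1},
$$
the following sum telescopes:
$$
\sum_{i=s}^n\mathsf U(n,i)\sV(i,m)=-\omega(m)\phi(n)^TG(s)^{-1}\phi(m),\qquad m<s\le n.
$$
Taking $s=m+1$ shows that $\mathsf U=\sV^{-1}$. Writing $f(i)=f(m)+\sum_{s=m+1}^ig(s)$ then gives (\ref{Fnm}). For fixed $n-m$ these are identities between rational functions. Multiplication by $A(m)\cdots A(n-1)$ respects products of triangular matrices, which gives (\ref{Fj}).
\end{proof}

\section{The algebra of difference operators}\label{salg}
We first localize condition (\ref{X}). Fix a string $\xi+1,\dots,\xi+\ell$. In this section and the next, a subscript $i$ on $\phi,G,\tau,\omega,g,A,B,C$ means the shift $n\mapsto n+i$, and \emph{regular} means without a pole at $n=\xi$. By (\ref{ends}),
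\begin{equation}\label{units}
A(\xi+i)\ne0\quad(0\le i<\ell),\qquad \omega(\xi+i)\neq0\quad(0\le i\le\ell).
\end{equation}
Consider the regular symmetric matrix
$$
\Gamma=\Big(\frac{\delta_{st}}{\omega_s}+\phi_s^TG_0^{-1}\phi_t\Big)_{s,t=0}^{\ell}.
$$
Its leading $i\times i$ block $\Gamma^{(i)}$ satisfies
\begin{equation}\label{minors}
\det\Gamma^{(i)}=\frac{\tau_i}{\tau_0\,\omega_0\cdots\omega_{i-1}},\qquad 1\le i\le\ell+1.
\end{equation}
In particular $\Gamma^{-1}$ is regular. Let $\Theta_i$ be the inverse of $\Gamma^{(i)}$, completed with zeros to the size of $\Gamma$.

\begin{lemma}\label{local}
For a polynomial $f$ with $g=\nabla f$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f\in\A$.
\item[(b)] All the $F_j$ in (\ref{Fj}) are polynomials.
\item[(c)] For every string, the matrix $Z=\sum_{i=1}^\ell g_i\Theta_i$ is regular.
\end{enumerate}
\end{lemma}

We postpone the proof to the end of the section.

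\begin{proof}[Proof of Theorem \ref{th1}]
Write $\E_r(J,f)=\sum e_{ij}J^ifJ^j$, and define $\E_r(H,F)$ in the same way. Then $\E_r(J,f)=V\E_r(H,F)V^{-1}$.

\medskip\noindent
\textit{Step 1.} If an operator (\ref{op}) satisfies $Tq_n=\theta_nq_n$ for large $n$, then $\theta_n=f(n)$ for large $n$, where $f\in\A$ and $\E_r(J,f)=0$.

Apply (\ref{ad}) to $q_n$ and use the recurrence. The $q_n$ are linearly independent, so every coefficient of $\E_r(J,\theta)$ vanishes for large $n$. The coefficient of $S^{2r+1}$ is $\Delta^{2r+1}\theta$, so $\theta$ eventually agrees with a polynomial $f$. The coefficients of $\E_r(J,f)$ are rational. Hence $\E_r(J,f)=0$, and so $\E_r(H,F)=0$.

The coefficient of $S^{2r+1-j}$ in $\E_r(H,F)$ is $\Delta^{2r+1}F_j$ plus a combination, with polynomial coefficients, of shifts of $f,F_1,\dots,F_{j-1}$. A rational function whose difference is a polynomial is itself a polynomial. By induction all the $F_j$ are polynomials, and Lemma \ref{local} gives $f\in\A$.

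\medskip\noindent
\textit{Step 2.} If $\E_r(J,f)=0$, then $\deg f\le r$. If $f\in\A$ and $\deg f\le r$, then $\E_r(J,f)=0$.

Denote by a hat the automorphism which fixes rational functions and sends $S$ to $A(n)S$. Thus $\hat J=AS+\tilde B+\tilde CS^{-1}$. By Lemma \ref{dress}, $\tilde B=B+d+O(1/n)$ and $\tilde C=C-d+O(1/n)$. It follows that, on formal series,
$$
\hat J\,n^x=n^x\big(\lambda(x)+O(1/n)\big),\qquad x\in\CC .
$$
For $2x\notin\ZZ$ there is therefore a formal series $\psi=n^x(1+O(1/n))$ with $\hat J\psi=\lambda(x)\psi$. Put $K=\E_r(J,f)$. By (\ref{E}),
\begin{equation}\label{Kpsi}
\hat K\psi=\prod_{|j|\le r}\big(\hat J-\lambda(x+j)\big)\,f\psi .
\end{equation}
If $\deg f>r$, the term in $n^{x+\deg f}$ survives, and so $K\ne0$.

Now let $f\in\A$ and $\deg f\le r$, and suppose that $K\ne0$. The anti-automorphism of the ring of difference operators which fixes rational functions and sends $S$ to $A(n-1)\tilde C(n)S^{-1}$ fixes $J$. Since $E_r$ is antisymmetric, it sends $K$ to $-K$. Hence $K=\sum_{i=-m}^mk_i(n)S^i$ with $m\ge0$ and $k_m\ne0$. Conjugation by $V$ does not change the top coefficient. So $k_m$ is the top coefficient of $\E_r(H,F)$, which is a polynomial by Lemma \ref{local}.

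Write $\hat K=\sum_{i=0}^{2m}u_i(n)\Delta^iS^{-m}$, so that $u_{2m}=k_mA(n)\cdots A(n+m-1)$. Let $e=\max_i(\deg u_i-i)$; the term $i=2m$ shows that $e\ge0$. Then $\hat K\psi=n^{x+e}(I(x)+O(1/n))$, where $I$ is a nontrivial combination of falling factorials, hence a nonzero polynomial. On the other hand, applying the factors of (\ref{Kpsi}) in the order $j=r,\dots,-r$ gives $\hat K\psi=O(n^{x-r-1})$. For generic $x$ this is a contradiction.

\medskip\noindent
\textit{Step 3.} Construction of $T_f$.

Let $f\in\A$ have degree $r$. By (\ref{X}) and (\ref{Fj}),
\begin{equation}\label{FX}
F_j(n)=-w_j(n)\,\phi(n)^T\big(X(n)-X(n-j)\big)\phi(n-j)
\end{equation}
is $w_j$ times a polynomial. By (\ref{w}) and $C(0)=0$, neither $F$ nor $H$ leads from a nonnegative index to a negative one. So their products can be computed on sequences indexed by $n\ge0$.

Define $T_fp_n=(Fp)_n$. The identity $VF=fV$ gives $T_fq_n=f(n)q_n$ whenever $\tau(n)\ne0$. By Step 2,
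$$
\sum e_{ij}z^jT_f(z^ip_n)=(\E_r(H,F)p)_n=0 .
$$
By Lemma \ref{test}, $T_f$ has the form (\ref{op}). By Steps 1 and 2 its order is not less than $2r$.

Finally, if $T$ and $f$ are as in Step 1, then $T-T_f$ annihilates infinitely many independent polynomials. Hence $T=T_f$.
\end{proof}

\begin{remark}
Steps 2 and 3 do not use $M_y\ne0$, because they only need the implication (a)$\Rightarrow$(b). So an operator of order $2(d+1)$, with $\nabla f=\tau$, also exists when some masses are removed.
\end{remark}

\begin{proof}[Proof of Lemma \ref{local}]
Formula (\ref{FX}) shows that (a) implies (b).

Fix a string. Put $X_{st}=\sum_{i=s+1}^tg_iG_i^{-1}$ and $P=(\phi_0,\dots,\phi_\ell)$, and let $\mathbf e_0,\dots,\mathbf e_\ell$ be the coordinate vectors. The Woodbury formula reads
\begin{equation}\label{wood}
G_i^{-1}=G_0^{-1}-G_0^{-1}P\,\Theta_i\,P^TG_0^{-1}.
\end{equation}
We also have
\begin{equation}\label{col}
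\Theta_i\Gamma\mathbf e_t=\mathbf e_t\quad(t<i),\qquad \Theta_i\Gamma\mathbf e_t=\Theta_iP^TG_0^{-1}\phi_t\quad(t\ge i).
\end{equation}
These give $(\Theta_i\Gamma)_{st}=\omega_s\phi_s^TG_i^{-1}\phi_t$ for $s<i\le t$. The rows $s\ge i$ of $\Theta_i$ vanish. So the entries of $Z\Gamma$ with $s\ge t$ are regular, while
$$
(Z\Gamma)_{st}=\omega_s\,\phi_s^TX_{st}\phi_t=-\frac{F_{t-s}(n+t)}{A_s\cdots A_{t-1}},\qquad s<t.
$$
By (\ref{units}) and the regularity of $\Gamma^{-1}$, (b) implies (c).

Assume (c). By (\ref{wood}) and (\ref{col}), up to regular terms,
$$
X_{0\ell}\equiv-G_0^{-1}PZP^TG_0^{-1},\qquad X_{0t}\phi_t\equiv-G_0^{-1}PZ\Gamma\mathbf e_t\quad(1\le t\le\ell).
$$
So both are regular. Choose a symmetric rational matrix $X$ with no poles outside the strings, such that $X(n+t)-X_{0t}(n)$ is regular at $\xi$ for every string and every $1\le t\le\ell$. Then $X\phi$ has no poles. Since $X_{0\ell}$ is regular, $\nabla X-gG^{-1}$ has no poles either. Adding a symmetric polynomial matrix to $X$, we obtain (\ref{X}).
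\end{proof}

\section{The minimal order}\label{sord}
The upper bound in (\ref{bounds}) comes from the shape of $\Gamma(\xi)$.

\begin{lemma}\label{hankel}
At $n=\xi$ we have $\Gamma_{st}=0$ for $s+t<\ell$, and $\Gamma_{st}\ne0$ for $s+t=\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda=\diag(\lambda(y))_{y\in Y}$. The Christoffel--Darboux identity
$$
\Lambda G_0-G_0\Lambda=\omega_0C_0\,(\phi_0\phi_{-1}^T-\phi_{-1}\phi_0^T)
$$
holds because both sides vanish at $n=0$ and, by (\ref{hahn}), have the same difference. Multiply it by $\phi_s^TG_0^{-1}$ on the left and by $G_0^{-1}\phi_t$ on the right, and use (\ref{hahn}) again. Put $v_t=\phi_{-1}^TG_0^{-1}\phi_t$, and read entries of $\Gamma$ with an index $-1$ as zero. For $0\le s,t<\ell$ we get
\begin{multline*}
A_s\Gamma_{s+1,t}-A_t\Gamma_{s,t+1}+(B_s-B_t)\Gamma_{st}+C_s\Gamma_{s-1,t}-C_t\Gamma_{s,t-1}\\
=\omega_0C_0\,(v_s\Gamma_{0t}-\Gamma_{s0}v_t).
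\end{multline*}
Evaluate at $\xi$, and let $\sigma$ be the least value of $s+t$ for which $\Gamma_{st}\ne0$. The first row of $\Gamma(\xi)$ is not zero, so $\sigma\le\ell$. For $s+t=\sigma-1$ the identity reduces to $A_s\Gamma_{s+1,t}=A_t\Gamma_{s,t+1}$. By (\ref{units}), all entries with $s+t=\sigma$ are then nonzero. Hence $\det\Gamma^{(\sigma+1)}(\xi)\ne0$, and (\ref{minors}) forces $\sigma=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1}, $r_*$ is the least positive degree in $\A$.

\medskip\noindent
\textit{Step 1.} The lower bound.

Let $f\in\A$ and $\eta=\phi_0^T(\adj G_0)\phi_{-1}$. By (\ref{X}), the function $g\eta/\tau=\phi_0^T(\nabla X)\phi_{-1}$ is a polynomial. By (\ref{G}),
$$
\tau_1=\tau+\omega_0\,\phi_0^T(\adj G_0)\phi_0,\qquad \tau_{-1}=\tau-\omega_{-1}\,\phi_{-1}^T(\adj G_0)\phi_{-1}.
$$
The $2\times2$ minors of $\adj G_0$ are divisible by $\tau$. Hence $\tau_1\tau_{-1}\equiv-\omega_0\omega_{-1}\eta^2$ modulo $\tau$, and so
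\begin{equation}\label{div}
\tau\mid g\,\tau_1\tau_{-1}.
\end{equation}
If $g\ne0$, this gives $\deg g\ge d-2\mu$.

\medskip\noindent
\textit{Step 2.} The upper bound and Part 4.

Fix a string. Put $m=\ell+1$ and $\epsilon=n-\xi$, and let $d_i$ be the multiplicity of the zero $\xi+i$. By Lemma \ref{hankel}, $\Gamma^{(i)}=\epsilon P_i$ with $P_i$ regular for $i\le m/2$. For $i<m/2$ the same lemma gives
$$
\Gamma^{(m-i)}=\begin{pmatrix}\epsilon P_i&\epsilon Q\\ \epsilon Q^T&U\end{pmatrix},\qquad Q,\ U,\ U^{-1}\ \text{regular}.
$$
Let $\tilde P_i=P_i-\epsilon QU^{-1}Q^T$. By (\ref{minors}), $\det P_i$ and $\det\tilde P_i$ vanish at $\xi$ to the orders $d_i-i$ and $d_{m-i}-i$. In particular $d_i\ge\min(i,m-i)$ for all $i$. Block inversion shows that, up to regular terms and completing with zeros,
\begin{equation}\label{res}
(\det P_i)\,\Theta_i\equiv\epsilon^{-1}\adj P_i\equiv(\det\tilde P_i)\,\Theta_{m-i}.
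\end{equation}

So $g_i\Theta_i+g_{m-i}\Theta_{m-i}$ is regular provided that $g_i/\det P_i$ and $g_{m-i}/\det\tilde P_i$ are regular and their sum vanishes at $\xi$. These are $d_i+d_{m-i}-2i+1$ homogeneous linear conditions on $g$. If $i=m/2$, the single term $g_i\Theta_i$ is regular under $d_i-i+1$ conditions. In total, $\sum_id_i-\lfloor\ell^2/4\rfloor$ conditions make $Z$ regular.

Adding over the strings, we find a polynomial $g\ne0$ of degree at most $d-\sum\lfloor\ell^2/4\rfloor$ which satisfies (c) in Lemma \ref{local}. This proves the upper bound.

If $d_i=\min(i,m-i)$ for all $i$, then $P_i(\xi)=\tilde P_i(\xi)$ is invertible and $Z$ has at most a simple pole. The matrices $P_i(\xi)^{-1}$, completed with zeros, have different ranks and nested supports, and they are linearly independent because the $i$-th one has a nonzero $i$-th row. By (\ref{res}), $Z$ is regular if and only if $g(\xi+i)+g(\xi+m-i)=0$ for $1\le i\le\ell$. This says that $f(\xi+i)-f(\xi+\ell-i)$ does not depend on $i$. It changes sign under $i\mapsto\ell-i$, so it is zero. This proves Part 4.

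\medskip\noindent
\textit{Step 3.} Parts 1 and 2.

If $\tau\mid g$, then $gG^{-1}$ is a polynomial matrix and $f\in\A$. If $\mu=0$, the converse follows from (\ref{div}). The equality $\A=\{f:\tau\mid\nabla f\}$ clearly gives $r_*=d+1$. If $\mu>0$, some string has $\ell\ge2$, and (\ref{bounds}) gives $r_*\le d$. This proves Part 1.

The resultant of $\tau(n)$ and $\tau(n+1)$ is a polynomial in the $D_y$. For Part 2 it is enough to find one $D$ with $\mu=0$, and we use induction on $k$. Fix $y\in Y$, and let $\tau^\circ$ be the determinant for $Y\setminus\{y\}$, with $\tau^\circ=1$ if $k=1$. Choose the other parameters so that $\tau^\circ(n)$ and $\tau^\circ(n+1)$ are coprime.

The difference $\tau-D_y\tau^\circ$ does not depend on $D_y$, and therefore neither does
$$
\tau(n+1)\tau^\circ(n)-\tau(n)\tau^\circ(n+1).
$$
This polynomial is not zero, because $\deg\tau>\deg\tau^\circ$. A common zero of $\tau(n)$ and $\tau(n+1)$ is one of its finitely many zeros. By the coprimality, each of these is a common zero for at most one value of $D_y$. So all but finitely many values of $D_y$ give $\mu=0$.

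\medskip\noindent
\textit{Step 4.} Part 3.

For large real $t$, we choose a vector $v\ne0$ such that $v^T\phi(t+i)=0$ for $0\le i\le k-2$. Equivalently, $v^T\Delta^i\phi(t)=0$ for the same $i$. Write $v_y=\zeta_y/(c_yt^y)$. As $t\to\infty$, after multiplication by $t^i$, the equations tend to
$$
\sum_{y\in Y}\zeta_y\,y(y-1)\cdots(y-i+1)=0,\qquad 0\le i\le k-2.
$$
This system has rank $k-1$ and the solution $\zeta_y^\infty=\prod_{y'\ne y}(y-y')^{-1}$. So we can choose $\zeta_y$ rational in $t$ and tending to $\zeta_y^\infty$.

The matrix $G-D$ does not depend on $D$. Hence we can define $D$ by the condition $G(t)v=0$, that is, $D_yv_y=-((G(t)-D)v)_y$. By (\ref{cauchy}),
$$
D_y\sim-\frac{c\,c_y^2\,t^{2y+\gamma}}{\zeta_y^\infty}\sum_{y'\in Y}\frac{\zeta^\infty_{y'}}{y+y'+\gamma},\qquad
\sum_{y'\in Y}\frac{\zeta^\infty_{y'}}{y+y'+\gamma}=\frac{(-1)^{k-1}}{\prod_{y'\in Y}(y+y'+\gamma)}\ne0 .
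$$
Thus $M_y=1+1/(\rho_yD_y)$ is different from $1$ and tends to $1$. In particular $\nu$ is positive for large $t$. By (\ref{G}), $G(t+i)v=0$ for $0\le i\le k-1$. So $\tau$ has a string of length at least $k$, and (\ref{bounds}) applies.
\end{proof}

\section{Dur\'an's basic example}\label{sbas}
Throughout this section the parameters are those in (\ref{basic}), so that $\gamma=a-b+1$, $k=b$ and $d=ab$.

\begin{proof}[Proof of Theorem \ref{th3}]
The upper bound is contained in (\ref{bounds}).

\medskip\noindent
\textit{Step 1.} $r_*\ge a+b$.

Let $f\in\A$ have degree $r\ge1$. By (\ref{degG}), the entry $(y,y')$ of $\nabla X$ has degree $r-1-y-y'-\gamma$. The difference of a rational function never has degree $-1$. Hence $r\notin\{\gamma,\dots,\gamma+2b-2\}$, and $\gamma+2b-2=a+b-1$.

Suppose that $r<\gamma$. After subtracting a constant matrix we have $X_{yy'}=O(n^{r-y-y'-\gamma})$. The polynomial $X\phi$ then tends to zero, so it vanishes. It follows that $\Delta(GX)=(\Delta f)I$, that is, $GX=fI+X_0$ with $X_0$ constant. Thus $(f(n)I+X_0)\phi(n)=0$. Since $Q_0=1$, the number $-f(n)$ is an eigenvalue of $X_0$ for every $n$, which is impossible.

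\medskip\noindent
\textit{Step 2.} $\mu\le\frac43(b^3-b)$. By (\ref{bounds}), this will complete the proof.

The matrix $G(n)-G(L+1)$ vanishes at $n=L+1,\dots,L+\beta+1$. Since $\alpha=0$, there is a polynomial matrix $\Xi$ such that
$$
G(n)=G(L+1)\big(I-\omega(n)(n-L-\beta-1)\,\Xi(n)\big).
$$
Put $\Xi_0=(n-L-\beta-1)\Xi(n)$ and $\Xi_1=(n-L)\Xi(n+1)$. We have $\omega(n+1)(n-L-\beta)=\omega(n)(n-L)$, and so
$$
\tau(n+i)=\tau(L+1)\det\big(I-\omega(n)\Xi_i(n)\big),\qquad i=0,1.
$$
Let $\mathcal R(n)$ be the resultant of $\det(I-w\Xi_0)$ and $\det(I-w\Xi_1)$, regarded as polynomials of degree $b$ in $w$. It lies in the ideal which they generate in $\CC[n,w]$. Taking $w=\omega(n)$, we see that $\gcd(\tau(n),\tau(n+1))$ divides $\mathcal R$.

By (\ref{cauchy}), the principal minor of $\Xi$ on a subset $Y'\subset Y$ has degree exactly $2\sum_{y\in Y'}y$. The Newton polygon of the characteristic polynomial then shows that the eigenvalues of $\Xi$ are Laurent series in $1/n$ of the form $\sigma_y(n)=s_yn^{2y}(1+O(1/n))$, with $s_y\ne0$, $y\in Y$. Now
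$$
\mathcal R=\pm\prod_{y,y'\in Y}\big((n-L)\,\sigma_y(n+1)-(n-L-\beta-1)\,\sigma_{y'}(n)\big).
$$
A factor with $y\ne y'$ has degree $2\max(y,y')+1$. A factor with $y=y'$ has the leading term $s_y(2y+\beta+1)n^{2y}$. Hence $\mathcal R\ne0$ and
$$
\deg\mathcal R=\sum_{y=0}^{b-1}\big(2y(2y+1)+2y\big)=\tfrac43(b^3-b).\qedhere
$$
\end{proof}

\begin{remark}
For $b=1$ we get $r_*=a+1$ for every $M_0$. For $a=b=2$ we get $r_*\in\{4,5\}$. In this case $\tau(t)=\tau(t+1)=0$ if and only if $G(t)$ annihilates the vector orthogonal to $\phi(t)$. Solving for $D$, we find that $r_*=4$ exactly when, for some $t$,
$$
M_0=\frac{(t-L)(t-L-1)}{t(t+1)},\qquad M_1=M_0\,\frac{2t+L+2}{2t-3L-2},\qquad L=N+2.
$$
These measures are positive for $t>3L/2+1$. For instance, $N=2$ and $t=8$ give $M_0=1/6$ and $M_1=11/6$. Then $\tau$ is a multiple of $(n-8)(n-9)(n^2-7n-12)$. The polynomial $f$ with $\nabla f=(n-11)(n^2-7n-12)$ gives an operator of order $8$, whereas the order in \cite{Du} is $10$.
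\end{remark}

\section{The finite family}\label{sfin}
\begin{proof}[Proof of Theorem \ref{th4}]
The operator $T$ acts on $\PP_L$ without raising degrees, and it is symmetric there for $\nu$. Let $Tq_n=\theta_nq_n$. The leading coefficient in (\ref{ad}), with $p=q_n$, gives $\Delta^{2r+1}\theta_n=0$ for $0\le n\le L-2r-1$. So $\theta_n=f(n)$ for $0\le n\le L$, with $\deg f\le2r$. We may assume that $f(0)=0$.

Put $\pi(z)=\prod_{y\in Y}(z-\lambda(y))$ and $L'=L-k$. Since $k\le y^*+1$, (\ref{large}) gives $L'\ge2r+2k+1$.

\medskip\noindent
\textit{Step 1.} There are polynomials $f_j$ of degree at most $r$ such that the operator
$$
T'=\sum_{j=0}^{2k}\big(z^jf_j(\mathcal H)+f_j(\mathcal H)z^j\big)
$$
satisfies $\pi T(\pi p)=T'p$ on the support of $\rho$ for all $p\in\PP_{L'}$.

For $p\in\PP_{L'}$ and any polynomial $q$, set
$$
[p,q]=\langle\pi T(\pi p)-T'p,\,q\rangle_\rho=\langle T(\pi p),\pi q\rangle_\nu-\langle T'p,q\rangle_\rho .
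$$
This form is symmetric on $\PP_{L'}$. By degrees and symmetry, $[p_i,p_j]=0$ when $|i-j|>2k$. Moreover,
$$
\langle T'p_n,p_{n+j}\rangle_\rho=\sum_{i=j}^{2k}\big(f_i(n)+f_i(n+j)\big)\langle z^ip_n,p_{n+j}\rangle_\rho .
$$
For $n\le r$ and $j\le 2k$, the inner product with $i=j$ is not zero. The map $h(n)\mapsto h(n)+h(n+j)$ is bijective on polynomials of degree at most $r$. So we can choose $f_{2k},\dots,f_0$ in turn so that $[p_n,p_{n+j}]=0$ for $n\le r$ and $0\le j\le2k$. Then $[p_i,p_j]=0$ whenever $\min(i,j)\le r$.

We prove that $[p_i,p_j]=0$ for all $i\le L'$ and all $j$, by induction on $\sigma=i+j$. Put $t_i=[p_i,p_{\sigma-i}]$ for $0\le i\le\min(\sigma,L')$. By (\ref{ad}),
$$
\sum e_{ij}[z^ip,z^jq]=0,\qquad p\in\PP_{L'-2r-1}.
$$
Take $p=p_i$ and $q=p_{\sigma-i-2r-1}$. By the induction hypothesis only the terms of top degree remain, and they give $\Delta^{2r+1}t_i=0$. So $t_i$ is a polynomial in $i$ of degree at most $2r$. If $\sigma\le L'$, it vanishes for $i\le r$ and for $i\ge\sigma-r$. If $\sigma>L'$, it vanishes unless $|2i-\sigma|\le2k$, hence at no fewer than $L'-2k\ge2r+1$ points. In both cases all the $t_i$ are zero.

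\medskip\noindent
\textit{Step 2.} For $0\le y\le L$, the sequence $(TR_n)(\lambda(y))$, $0\le n\le L$, agrees with a polynomial in $n$ of degree at most $y+r$.

Define the matrix $(T_{yy'})$ by $(Tp)(\lambda(y))=\sum_{y'=0}^LT_{yy'}\,p(\lambda(y'))$ for $p\in\PP_L$. Symmetry gives $M_y\rho_yT_{yy'}=M_{y'}\rho_{y'}T_{y'y}$. Since $R_n(\lambda(y'))=Q_{y'}(n)$, it suffices to show that $T_{y'y}=0$ when $y'>y+r$.

The points $\lambda(y'+j)$, $|j|\le r$, are distinct. By (\ref{ad}) there are constants $k_j$ such that
$$
(Tp)(\lambda(y'))=\sum_{|j|\le r}k_j\,p(\lambda(y'+j)),\qquad p\in\PP_L .
$$
The point $\lambda(y)$ does not occur here, so it remains to see that $k_j=0$ if $y'+j>L$. If such a $j$ exists, then $y'>L-r\ge y^*$, and so $\pi(\lambda(y'))\ne0$. By Step 1, for $p\in\PP_{2r}$ the number $T(\pi p)(\lambda(y'))$ is a fixed combination of the values $p(\lambda(y'+j))$ with $|j|\le r$ and $y'+j\le L$. Since $\pi$ has no zeros outside the support, $k_j=0$ for $y'+j>L$.

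\medskip\noindent
\textit{Step 3.} $f\in\A$.

We have $TR_n=\sum_m\sF(n,m)R_m$ for $n\le L$. Put $X(n)=\sum_{s=1}^ng(s)G(s)^{-1}$ for $0\le n\le L$. By (\ref{Fnm}), the vector of values of $TR_n$ at the points $\lambda(y)$, $y\in Y$, is
$$
f(n)\phi(n)-\sum_{s=1}^ng(s)\big(G(s)-D\big)G(s)^{-1}\phi(n)=DX(n)\phi(n).
$$
By Step 2, $X\phi$ agrees on $\{0,\dots,L\}$ with a polynomial vector $u$ such that $\deg u_y\le y+r$. Define a polynomial matrix $W$ by
$$
W(0)=0,\qquad \Delta W=(\Delta f)I+\omega\,\phi\,u^T.
$$
On $\{0,\dots,L\}$ we have $W=GX$, and therefore $W\phi=Gu$. Both sides of the last equation have degree at most $\max(2r+y^*,\,r+3y^*+\gamma)\le L$, so it holds identically. Consequently
$$
\Delta(WG)=(\Delta f)\,G(n+1)+\omega\,(Gu\phi^T+\phi u^TG)+\omega^2(u^T\phi)\,\phi\phi^T
$$
is symmetric, and so is $WG$. The rational matrix $X=G^{-1}W$ is then symmetric and satisfies $X\phi=u$. Finally, $G(n+1)\Delta X=\Delta W-\omega\phi u^T=(\Delta f)I$. This is (\ref{X}).

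\medskip\noindent
\textit{Step 4.} $\deg f\le r$ and $T=T_f$.

For a polynomial $h(n)$ of degree $e$, the sum $(\sV h)(n)=\sum_{m=0}^n\sV(n,m)h(m)$ is a rational function of $n$ of degree at most $e$. By (\ref{cauchy}), its coefficient of $n^e$ is that of $h$ multiplied by
$$
\prod_{y\in Y}\frac{e-y}{e+y+\gamma}.
$$
Indeed, the multiplier is rational in $e$, has at most simple poles at $-y-\gamma$, vanishes on $Y$ and tends to $1$ at infinity.

Take $y=y^*+1$ and $h(n)=\sum_{m=0}^n\sF(n,m)Q_y(m)$, where now
$$
\sF(n,m)=-\omega(m)\big(u(n)^T\phi(m)-\phi(n)^Tu(m)\big),\qquad m<n.
$$
Then $h$ is a polynomial of degree at most $\max(2r+y,\,y+r+2y^*+\gamma)\le L$. It equals $(TR_n)(\lambda(y))$ for $0\le n\le L$, so Step 2 gives $\deg h\le y+r$. The identity $\sV\sF=f\sV$ gives $\sV h=f\,\sV Q_y$, and $\sV Q_y$ has degree exactly $y$. Hence $\deg f\le r$. The operators $T$ and $T_f$ have order at most $2r$ and agree on $\PP_{2r}$, so they are equal.

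In the case (\ref{basic}) with $N>2ab+2b$, condition (\ref{large}) holds for every $r\le ab$. Since $r_*\le ab+1$, the last assertion of the theorem follows.
\end{proof}

\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 39A70.

\noindent\textit{Key words and phrases}: Krall discrete polynomials. Dual Hahn polynomials. Algebras of difference operators. Minimal order.

\end{document}
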